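\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A short proof of the local diffusion limit of the rescaled nonlocal Shigesada--Kawasaki--Teramoto problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Galiano and Velasco showed that, when the kernel concentrates at the diffusive scale, a subsequence of solutions of the nonlocal Shigesada--Kawasaki--Teramoto system tends to a weak solution of the local system. We give a short proof of their theorem, under the same hypotheses and in every dimension. The $L^3$ bound comes from integrating the equation once in time. A single mollifier, built from the kernel, then reduces compactness to the classical Aubin--Lions lemma and identifies the limit flux. No dual problem, nonlocal compactness theorem or boundary layer estimate is needed.

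\medskip
\noindent\emph{Keywords:} Cross-diffusion, nonlocal diffusion, local limit, nonlocal gradient, Aubin--Lions lemma.
\end{abstract}

\section{Introduction}

Nonlocal diffusion equations approximate parabolic Neumann problems when their kernels concentrate at the origin. The model case, treated in the book of Andreu et al.\ \cite{Andreu}, is
\[
\p_t u(t,x)=\int_\Om J(x-y)\big(u(t,y)-u(t,x)\big)\,dy .
\]
If $J$ is replaced by a suitable multiple of $n^{N+2}J(nx)$, where $N$ is the space dimension, the solutions tend to a solution of the heat equation with no flux through $\p\Om$. Similar results hold for equations of $p$-Laplacian type. Their proofs rest on monotonicity and on the compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM}.

This article concerns a system for which monotonicity is not available. Write $Q_t=(0,t)\times\Om$. The nonlocal Shigesada--Kawasaki--Teramoto (SKT) problem of \cite{GV19} asks for a pair $\bu=(u_1,u_2)$ of non-negative functions on $Q_T$ with
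\begin{align}
&\p_t u_i(t,x)=\int_\Om J(x-y)\big(p_i(\bu(t,y))-p_i(\bu(t,x))\big)\,dy+f_i(\bu(t,x)),\label{eq}\\
&u_i(0,\cdot)=u_{0i},\label{id}
\end{align}
where, for $\{i,j\}=\{1,2\}$,
\[
p_i(\bu)=u_i(c_i+a_iu_i+u_j),\qquad f_i(\bu)=u_i(\alpha_i-\beta_{i1}u_1-\beta_{i2}u_2).
\]
Its local counterpart is the population model of \cite{SKT},
\begin{equation}\label{local}
\p_t v_i=\Delta p_i(\bv)+f_i(\bv)\ \text{ in }Q_T,\qquad
\nabla p_i(\bv)\cdot\mathbf{n}=0\ \text{ on }(0,T)\times\p\Om,\qquad
v_i(0,\cdot)=u_{0i}.
\end{equation}
The theory of weak solutions of \eqref{local}, see \cite{GGJ,CJ}, is based on the entropy
\[
E_{\bv}(t)=\sum_{i=1}^2\int_\Om\big(v_i\ln v_i-v_i+1\big)(t,x)\,dx\ \ge 0
\]
and on the estimate
\begin{equation}\label{ent.local}
E_{\bv}(t)+\sum_{i=1}^2a_i\int_{Q_t}|\nabla v_i|^2\le E_{\bv}(0)+C.
\end{equation}

Galiano and Velasco \cite{GV22} proved that the rescaled problems \eqref{eq}--\eqref{id} converge to \eqref{local}. They obtain an $L^3$ bound by solving a dual problem and using a nonlocal Poincar\'e inequality. For compactness they combine \cite{BBM} with a compensated compactness lemma of P.-L.~Lions. This requires an estimate of the nonlocal Laplacian on $W^{2,p}_0(\Om)$, which they prove by covering a boundary layer with balls. They then derive a second bound for the time derivative and pass to the limit in each monomial of $p_i$. We know of no other proof. The recent work \cite{HJP} on superlinear versions of \eqref{eq} refers to \cite{GV22} for the limit, and \cite{Moussa,DM} deal with different nonlocal versions of the SKT model.

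Our proof replaces these arguments by two observations. The first is that the $L^3$ bound follows at once if one integrates \eqref{eq} in time and multiplies by $p_i(\bu)$. For the Laplacian, this is the known direct proof of the duality estimate of Pierre and Schmitt \cite{PS}, see \cite{Pierre}; for its role in cross-diffusion, see \cite{DLM}. Since the initial data are bounded, no Poincar\'e inequality is needed.

The second is that the hypotheses on $J$ provide a mollifier $\rho$ with $\nabla\rho(z)$ proportional to $-zJ(z)$. Away from $\p\Om$, the gradient of a function mollified at scale $1/n$ is then exactly the first moment of its difference quotients. This one identity gives both the compactness and the limit of the flux. It is known in the theory of nonlocal gradients \cite{BMS,CKS}, and smoothing at the scale of the kernel is a familiar way to prove compactness for nonlocal energies \cite{AB,GTS}. Nonlocal versions of the Aubin--Lions lemma exist \cite{IIS,LW}, but we shall not need them.

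From \cite{GV22} we keep the use of difference quotients, which goes back to \cite{Andreu}, and the H\"older estimate of the flux in Step~2. No result of \cite{GV22} is used. What we contribute is the arrangement of these known devices into a short proof. As in \cite{GV22}, the theorem also yields the existence of weak solutions of \eqref{local}.

\section{Hypotheses and main result}

The hypotheses \textbf{(H)} are those of \cite{GV22}:
\begin{enumerate}
\item $T>0$, and $\Om\subset\R^N$, $N\ge1$, is a bounded open set with Lipschitz boundary.
\item $J:\R^N\to[0,\infty)$ is continuous, radial and non-increasing in $|x|$. It has integral one and vanishes outside some ball $B_R(0)$.
\item $0\le u_{0i}\in L^\infty(\Om)\cap BV(\Om)$ for $i=1,2$.
\item $c_i,a_i,\alpha_i,\beta_{ij}\ge0$ for $i,j=1,2$.
\end{enumerate}
Like \cite{GV22}, we start from the well-posedness of the nonlocal problem.

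\begin{known}[{\cite[Theorem~1]{GV19}}]\label{thA}
Assume (H)$_1$, (H)$_3$, (H)$_4$ and $a_1,a_2>0$. Let $J$ be any even, non-negative kernel in $L^\infty(\R^N)\cap BV(\R^N)$ whose support contains a ball centred at the origin. Then \eqref{eq}--\eqref{id} has a unique strong solution. It satisfies $0\le u_i\in W^{1,\infty}(0,T;L^\infty(\Om))$ and, for $t\in[0,T]$,
\begin{equation}\label{ent.nonlocal}
E_{\bu}(t)+\sum_{i=1}^2a_i\int_{Q_t}\int_\Om J(x-y)\big(u_i(s,y)-u_i(s,x)\big)^2\,dy\,dx\,ds\le E_{\bu}(0)+C,
\end{equation}
with $C$ independent of $J$.
\end{known}

The rescaled kernels are
\[
J_n(x)=C_1n^{N+2}J(nx),\qquad C_1^{-1}=\frac12\int_{\R^N}J(z)z_N^2\,dz .
\]
They belong to $BV(\R^N)$ by the coarea formula, their superlevel sets being balls of bounded radius. We denote by $\bu_n=(u_{1n},u_{2n})$ the solution given by Theorem~\ref{thA} for the kernel $J_n$. We put $X=W^{1,6}(\Om)$ and write $\langle\cdot,\cdot\rangle$ for the pairing of $X'$ and $X$.

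\begin{theorem}\label{main}
Assume (H) and $a_1,a_2>0$. A subsequence of $\{\bu_n\}$ converges strongly in $L^q(Q_T)$, for every $1\le q<3$, to a non-negative pair $\bu$ with
\[
u_i\in W^{1,6/5}(0,T;X')\cap L^2(0,T;H^1(\Om))\cap L^3(Q_T),\qquad \nabla p_i(\bu)\in L^{6/5}(Q_T).
\]
The limit is a weak solution of \eqref{local}. That is, for $i=1,2$,
\begin{equation}\label{weak}
\int_0^T\langle\p_tu_i,\xi\rangle+\int_{Q_T}\nabla p_i(\bu)\cdot\nabla\xi=\int_{Q_T}f_i(\bu)\,\xi
\end{equation}
for all $\xi\in L^6(0,T;X)$, and
\begin{equation}\label{weak.id}
\int_0^T\langle\p_tu_i,\psi\rangle+\int_{Q_T}(u_i-u_{0i})\,\p_t\psi=0
\end{equation}
for all $\psi\in L^6(0,T;X)\cap W^{1,3/2}(0,T;L^{3/2}(\Om))$ with $\psi(T)=0$. Moreover, $\bu$ satisfies \eqref{ent.local} for every $t\in[0,T]$.
\end{theorem}

In \cite[Theorem~1]{GV22} one fixes $q<3$ close to $3$, and takes $\xi\in L^{r'}(0,T;W^{1,r'}(\Om))$, with $r'=2q/(q-2)$, and $\psi\in L^6(0,T;X)\cap W^{1,q'}(0,T;L^{q'}(\Om))$. Since $r'>6$ and $q'>3/2$, Theorem~\ref{main} contains that statement. The usual condition $\psi(T)=0$ is left implicit in the arXiv version of \cite{GV22}. It cannot be dropped: for $u_{0i}=\alpha_i=1$ and $\beta_{ij}=0$ we have $u_{in}=u_i=e^t$, and \eqref{weak.id} fails for $\psi=1$.

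\section{Proof of Theorem~\ref{main}}

We shall use the Aubin--Lions lemma in the following form.

\begin{known}[{\cite[Corollary~4]{Simon}}]\label{thB}
Let $V\subset H\subset Y$ be continuously embedded Banach spaces, the first embedding being compact. If $\{v_n\}$ is bounded in $L^2(0,T;V)$ and $\{\p_tv_n\}$ is bounded in $L^1(0,T;Y)$, then $\{v_n\}$ is relatively compact in $L^2(0,T;H)$.
\end{known}

Below, $C$ denotes constants independent of $n$. We write $\bar v$ for the extension by zero of a function $v$ on $\Om$. Let $\nu$ be the finite measure $d\nu(z)=\frac{C_1}{2}J(z)\,dz$ on $\R^N$. By radial symmetry and the choice of $C_1$,
\begin{equation}\label{moments}
\int z\,d\nu=0,\qquad \int(e\cdot z)^2\,d\nu=1\quad\text{for every unit vector }e.
\end{equation}
For $x\in\Om$, we define the nonlocal Laplacian, the difference quotient and its first moment by
\begin{gather*}
\Delta_nv(x)=\int_\Om J_n(x-y)\big(v(y)-v(x)\big)\,dy,\\
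D_nv(x,z)=n\big(\bar v(x+\tfrac zn)-v(x)\big)\chi_\Om(x+\tfrac zn),\qquad
G_nv(x)=\int z\,D_nv(x,z)\,d\nu(z).
\end{gather*}
These operators act at fixed time. The norm of $L^s(Q_T\times\R^N;dt\,dx\,d\nu)$ is denoted by $\|\cdot\|_s$. Symmetrizing in $(x,y)$ and substituting $y=x+z/n$ gives, for bounded $v$ and $\phi$,
\begin{equation}\label{parts}
-\int_\Om\phi\,\Delta_nv
=\frac12\int_\Om\int_\Om J_n(x-y)\big(v(y)-v(x)\big)\big(\phi(y)-\phi(x)\big)\,dy\,dx
=\int_\Om\int D_nv\,D_n\phi\,d\nu\,dx .
\end{equation}
Thus, for a.e.\ $t$ and every bounded $\phi$,
\begin{equation}\label{weak.n}
\int_\Om\p_tu_{in}\,\phi=-\int_\Om\int D_np_i(\bu_n)\,D_n\phi\,d\nu\,dx+\int_\Om f_i(\bu_n)\,\phi .
\end{equation}
By H\"older's inequality, $\|G_nv\|_{L^s(Q_T)}\le C\|D_nv\|_s$ for $1\le s<\infty$. Applying the Cauchy--Schwarz inequality and \eqref{moments} to $e\cdot G_nv$, we also get the pointwise bound
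\begin{equation}\label{CS}
|G_nv|^2\le\int|D_nv|^2\,d\nu .
\end{equation}
The next lemma links these operators with the usual gradient. Its proof, and that of Lemma~\ref{lem2} below, are in Section~\ref{sec.lemmas}.

\begin{lemma}\label{lem1}
There is an even, non-negative $\rho\in C^1_c(\R^N)$ of integral one with the following property. Let $\rho_n(x)=n^N\rho(nx)$ and $v\in L^\infty(\Om)$. Then, at the points of $\Om$ whose distance to $\p\Om$ exceeds $R/n$,
\[
\nabla(\rho_n*\bar v)=G_nv,\qquad |\rho_n*\bar v-v|^2\le\frac{R^2}{n^2}\int|D_nv|^2\,d\nu .
\]
\end{lemma}

\step{Step 1. Bound in $L^3(Q_T)$.}
Fix $i$ and $n$, and set
\[
P(t)=\int_0^te^{-\alpha_is}p_i(\bu_n(s))\,ds .
\]
Since $f_i(\bu_n)\le\alpha_iu_{in}$, we have $\p_t(e^{-\alpha_it}u_{in})\le\Delta_n\p_tP$, and therefore
\[
e^{-\alpha_it}u_{in}\le u_{0i}+\Delta_nP .
\]
We multiply by $\p_tP=e^{-\alpha_it}p_i(\bu_n)\ge0$ and integrate over $Q_T$. By \eqref{parts} and $P(0)=0$,
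\[
\int_{Q_T}\p_tP\,\Delta_nP=-\frac12\int_\Om\int|D_nP(T)|^2\,d\nu\,dx\le0 .
\]
Hence
\[
a_i\int_{Q_T}u_{in}^3\le\int_{Q_T}u_{in}\,p_i(\bu_n)\le e^{2\alpha_iT}\|u_{0i}\|_{L^\infty(\Om)}\int_{Q_T}p_i(\bu_n)\le C\int_{Q_T}\big(1+|\bu_n|^2\big).
\]
Summing over $i$ and absorbing the quadratic term by Young's inequality, we obtain
\begin{equation}\label{L3}
\|\bu_n\|_{L^3(Q_T)}\le C,\qquad\text{and so}\qquad\|f_i(\bu_n)\|_{L^{3/2}(Q_T)}\le C .
\end{equation}

\step{Step 2. Bounds for the difference quotients.}
By \eqref{parts}, the entropy estimate \eqref{ent.nonlocal} for the kernel $J_n$ reads
\begin{equation}\label{ent.n}
E_{\bu_n}(t)+2\sum_{i=1}^2a_i\int_{Q_t}\int|D_nu_{in}|^2\,d\nu\,dx\,ds\le E_{\bu_0}+C,
\end{equation}
where $E_{\bu_0}$ is the entropy of the initial data. Since $p_i$ is a quadratic polynomial,
\[
|D_np_i(\bu_n)|\le C\big(1+|\bu_n(t,x)|+|\bar\bu_n(t,x+\tfrac zn)|\big)\big(|D_nu_{1n}|+|D_nu_{2n}|\big).
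\]
By \eqref{L3}, the first factor is bounded in $L^3(Q_T)$, uniformly in $n$ and $z$. As $\frac13+\frac12=\frac56$, estimate \eqref{ent.n} and H\"older's inequality give
\begin{equation}\label{flux}
\|D_nu_{in}\|_2\le C,\qquad\|D_np_i(\bu_n)\|_{6/5}\le C .
\end{equation}

\step{Step 3. Strong convergence.}
Fix $i$ and an open ball $B$ with $\overline B\subset\Om$. Let $n$ be so large that $B$ is at distance greater than $R/n$ from $\p\Om$, and put $v_n=\rho_n*\bar u_{in}$. By Lemma~\ref{lem1}, \eqref{CS}, \eqref{L3} and \eqref{flux},
\[
\|v_n\|_{L^2(0,T;H^1(B))}\le C,\qquad\|v_n-u_{in}\|_{L^2((0,T)\times B)}\le C/n .
\]
Given $\phi\in C_c^\infty(B)$, we use $\rho_n*\phi$ as a test function in \eqref{weak.n}. Since $|\rho_n*\phi|\le\|\phi\|_{L^\infty}$ and $|D_n(\rho_n*\phi)|\le|z|\,\|\nabla\phi\|_{L^\infty}$, we get
\[
\Big|\int_B\p_tv_n\,\phi\Big|=\Big|\int_\Om\p_tu_{in}\,(\rho_n*\phi)\Big|
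\le C\|\phi\|_{W^{1,\infty}}\int_\Om\Big(\int|D_np_i(\bu_n)|\,d\nu+|f_i(\bu_n)|\Big)dx .
\]
Choose an integer $m>1+N/2$, so that $H_0^m(B)\subset W^{1,\infty}(B)$. By \eqref{L3} and \eqref{flux}, $\p_tv_n$ is bounded in $L^1(0,T;H^{-m}(B))$. Theorem~\ref{thB}, with $H^1(B)\subset L^2(B)\subset H^{-m}(B)$, shows that $\{v_n\}$ is relatively compact in $L^2((0,T)\times B)$. The same is then true of $\{u_{in}\}$.

Countably many such balls cover $\Om$, so a diagonal subsequence, still denoted by $\{\bu_n\}$, converges a.e.\ in $Q_T$ to some non-negative $\bu$. By \eqref{L3} and the theorems of Fatou and Vitali, $\bu\in L^3(Q_T)$ and $\bu_n\to\bu$ in $L^q(Q_T)$ for every $q<3$. In particular,
\[
p_i(\bu_n)\to p_i(\bu),\qquad f_i(\bu_n)\to f_i(\bu)\qquad\text{in }L^1(Q_T).
\]
Passing to a further subsequence, we also have $\bu_n(t)\to\bu(t)$ in $L^2(\Om)$ for all $t$ in a set $I\subset(0,T)$ of full measure.

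\step{Step 4. Passage to the limit.}
Let $(w_n,w,s)$ be either $(u_{in},u_i,2)$ or $(p_i(\bu_n),p_i(\bu),6/5)$. Since $w_n\to w$ in $L^1(Q_T)$, also $\rho_n*\bar w_n\to w$ in $L^1(Q_T)$. By Lemma~\ref{lem1}, $G_nw_n\to\nabla w$ in the sense of distributions in $Q_T$. By \eqref{flux}, $G_nw_n$ is bounded in $L^s(Q_T)$. Therefore $\nabla w\in L^s(Q_T)$, and
\begin{equation}\label{grad}
G_nu_{in}\rightharpoonup\nabla u_i\ \text{ in }L^2(Q_T),\qquad
G_np_i(\bu_n)\rightharpoonup\nabla p_i(\bu)\ \text{ in }L^{6/5}(Q_T).
\end{equation}
In particular, $u_i\in L^2(0,T;H^1(\Om))$, and the formula
\[
\langle g_i(t),\phi\rangle=\int_\Om\big(f_i(\bu(t))\,\phi-\nabla p_i(\bu(t))\cdot\nabla\phi\big),\qquad\phi\in X,
\]
defines an element $g_i$ of $L^{6/5}(0,T;X')$.

Now let $\phi\in C_c^\infty(\R^N)$, with no condition on $\p\Om$. If $x+z/n\in\Om$ and $|z|\le R$, Taylor's formula in $\R^N$ gives $|D_n\phi(x,z)-z\cdot\nabla\phi(x)|\le C_\phi/n$. If $x+z/n\notin\Om$, then $D_np_i(\bu_n)=0$. Integrating \eqref{weak.n} in time and using \eqref{flux}, we find
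\[
\int_\Om\big(u_{in}(t)-u_{0i}\big)\phi=\int_{Q_t}\big(f_i(\bu_n)\,\phi-G_np_i(\bu_n)\cdot\nabla\phi\big)+O(1/n).
\]
For $t\in I$, Step~3 and \eqref{grad} allow us to let $n\to\infty$. The functions $\phi|_\Om$ are dense in $X$ because $\Om$ is Lipschitz, and so
\begin{equation}\label{integrated}
u_i(t)=u_{0i}+\int_0^tg_i(s)\,ds\quad\text{in }X',\quad\text{for }t\in I.
\end{equation}
Thus $u_i\in W^{1,6/5}(0,T;X')$ and $\p_tu_i=g_i$, which is \eqref{weak}. Identity \eqref{weak.id} follows from \eqref{integrated} and the following standard fact, applied to $w=u_i-u_{0i}$.

\begin{lemma}\label{lem2}
Let $w\in L^3(Q_T)$ and $g\in L^{6/5}(0,T;X')$ satisfy $w(t)=\int_0^tg$ in $X'$ for a.e.\ $t$. Then $\int_0^T\langle g,\psi\rangle+\int_{Q_T}w\,\p_t\psi=0$ for every $\psi$ as in Theorem~\ref{main}.
\end{lemma}

It remains to prove the entropy estimate. For $t\in I$ we have $E_{\bu_n}(t)\to E_{\bu}(t)$, the entropy density being continuous and of subquadratic growth. By \eqref{CS}, \eqref{grad} and weak lower semicontinuity, \eqref{ent.n} yields
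\[
E_{\bu}(t)+2\sum_{i=1}^2a_i\int_{Q_t}|\nabla u_i|^2\le E_{\bu_0}+C .
\]
For the remaining $t\in[0,T]$, define $u_i(t)$ by \eqref{integrated}, so that $\bu(0)=\bu_0$, and take $t_k\in I$ with $t_k\to t$. The entropy bound makes $\{\bu(t_k)\}$ equi-integrable, so a subsequence converges weakly in $L^1(\Om)$. Testing \eqref{integrated} with smooth functions shows that the limit is $\bu(t)$. The entropy is convex and weakly lower semicontinuous on $L^1(\Om)$, hence the inequality holds at $t$ as well. This gives \eqref{ent.local} and completes the proof of Theorem~\ref{main}. \hfill$\Box$

\section{Proofs of the lemmas}\label{sec.lemmas}

\noindent\textbf{Proof of Lemma~\ref{lem1}.}
Write $J(z)=k(|z|^2)$, where $k$ is continuous, non-increasing and zero on $[R^2,\infty)$. Set
\[
\rho(z)=\frac{C_1}{4}\int_{|z|^2}^\infty k(\sigma)\,d\sigma .
\]
This function is even, non-negative and of class $C^1$, and it vanishes outside $B_R(0)$. Moreover,
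\[
\nabla\rho(z)=-\frac{C_1}{2}\,zJ(z),\qquad\rho(z)\le\frac{C_1}{4}R^2J(z),
\]
the inequality being a consequence of the monotonicity of $k$. Integration by parts and \eqref{moments} give $\int\rho=-\int z_N\,\p_N\rho=\int z_N^2\,d\nu=1$.

Let $x\in\Om$ be at distance greater than $R/n$ from $\p\Om$, so that $x+z/n\in\Om$ for $|z|\le R$. Differentiating the kernel and using $\int z\,d\nu=0$, we obtain
\[
\nabla(\rho_n*\bar v)(x)=n\int\nabla\rho(-z)\,\bar v(x+\tfrac zn)\,dz=n\int z\,\bar v(x+\tfrac zn)\,d\nu(z)=G_nv(x).
\]
Finally, by Jensen's inequality and $\rho\,dz\le R^2d\nu$,
\[
|\rho_n*\bar v(x)-v(x)|^2=\frac1{n^2}\Big|\int\rho(z)D_nv(x,z)\,dz\Big|^2\le\frac{R^2}{n^2}\int|D_nv(x,z)|^2\,d\nu(z).\tag*{$\Box$}
\]

\noindent\textbf{Proof of Lemma~\ref{lem2}.}
Extend $\psi$ by zero for $t>T$ and put $\psi_h(t)=\frac1h\int_t^{t+h}\psi$. Then $\psi_h\in W^{1,6}(0,T;X)$ and $\psi_h(t)=-\int_t^T\p_t\psi_h$. By Fubini's theorem,
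\[
\int_0^T\langle g,\psi_h\rangle=-\int_0^T\Big\langle\int_0^sg,\ \p_t\psi_h(s)\Big\rangle\,ds=-\int_{Q_T}w\,\p_t\psi_h .
\]
As $h\to0$, $\psi_h\to\psi$ in $L^6(0,T;X)$. Since $\psi(T)=0$, also $\p_t\psi_h=(\p_t\psi)_h\to\p_t\psi$ in $L^{3/2}(Q_T)$. The identity follows. \hfill$\Box$

\begin{remark}
Only the existence of the bounded, non-negative solutions $\bu_n$ has to be taken from Theorem~\ref{thA}. Indeed, Step~1 does not use the entropy, and the computation of \cite{GV19} then gives \eqref{ent.n} in a few lines. Fix $n$ and let $\bw=\bu_n+(\eps,\eps)$ with $\eps>0$ small. Then $\p_tw_i=\Delta_np_i(\bw)+f_i(\bw)+O(\eps)$ in $L^\infty(Q_T)$. Multiply by $\ln w_i=O(|\ln\eps|)$, integrate over $Q_t$, sum over $i$ and use \eqref{parts}. The monotonicity of the logarithm and the inequality $(s^2-\sigma^2)(\ln s-\ln\sigma)\ge2(s-\sigma)^2$ give
\begin{align*}
\sum_iD_np_i(\bw)\,D_n\ln w_i&=\sum_iD_n(c_iw_i+a_iw_i^2)\,D_n\ln w_i+D_n(w_1w_2)\,D_n\ln(w_1w_2)\\
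&\ge2\sum_ia_i|D_nu_{in}|^2 .
\end{align*}
The reaction terms satisfy $|f_i(\bw)\ln w_i|\le C(1+|\bw|^3)$, so \eqref{L3} controls them. Letting $\eps\to0$ gives \eqref{ent.n}.
\end{remark}

\end{document}
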